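\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}

\title[Linearization and sums of Tsirelson spaces.]{Linearization of coarse equivalences and sums of convexified Tsirelson spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braga's classification of the Banach spaces coarsely equivalent, or uniformly homeomorphic, to $T^{p_1}\oplus\ldots\oplus T^{p_n}$, where $T^p$ is the $p$-convexified Tsirelson space, $1<p_1<\ldots<p_n<\infty$, and no $p_j$ equals $2$. The main tool is an elementary linearization theorem which treats a coarse equivalence and its inverse at the same time. It produces two linear operators which are mutually inverse up to controlled errors, and Fredholm theory then splits off the Tsirelson summands.
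\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the linear information carried by the large scale geometry of a real Banach space. A map $f$ between Banach spaces is \emph{coarse Lipschitz} if, for some $C>0$,
$$\|f(x)-f(y)\|\leq C\|x-y\|+C\quad\text{for all }x,y.$$
It is a \emph{coarse Lipschitz embedding} if $C$ can be chosen so that also $\|f(x)-f(y)\|\geq C^{-1}\|x-y\|-C$. Two Banach spaces $X$ and $Y$ are \emph{coarsely equivalent} if there are coarse Lipschitz maps $f:Y\to X$ and $g:X\to Y$ such that $gf$ and $fg$ are at bounded distance from the identity maps. In that case $f$ and $g$ are coarse Lipschitz embeddings. Subdividing line segments shows that coarse maps and uniformly continuous maps between Banach spaces are coarse Lipschitz. So this definition agrees with the one in terms of cobounded coarse embeddings, and uniformly homeomorphic Banach spaces are coarsely equivalent.

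W. Johnson, J. Lindenstrauss and G. Schechtman proved that the uniform structure of $\ell_p$, $1<p<\infty$, determines its linear structure (see \cite{JLS}, Theorem 2.1). They also found that the $p$-convexified Tsirelson space $T^p$ is uniformly homeomorphic to $T^p\oplus\ell_p$, and they classified the uniform homeomorphs of $T^{p_1}\oplus\ldots\oplus T^{p_n}$ when all the exponents lie on the same side of $2$ (see \cite{JLS}, Proposition 5.7 and Theorem 5.8). N. Kalton and N. Randrianarivony introduced a method for handling exponents on both sides of $2$ in sums of $\ell_p$ spaces (see \cite{KR}). Building on both papers, B. M. Braga obtained the following (see \cite{B}, Theorem 1.7).

\begin{thm}\label{main}
Let $X=T^{p_1}\oplus\ldots\oplus T^{p_n}$, where $1<p_1<\ldots<p_n<\infty$ and no $p_j$ equals $2$. For a Banach space $Y$, the following are equivalent.
\begin{enumerate}[(i)]
\item $Y$ is uniformly homeomorphic to $X$.
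\item $Y$ is coarsely equivalent to $X$.
\item $Y$ is isomorphic to $X\oplus\bigoplus_{j\in J}\ell_{p_j}$ for some $J\subset\{1,\ldots,n\}$.
\end{enumerate}
\end{thm}

The implication (iii)$\Rightarrow$(i) is immediate from the uniform homeomorphism just mentioned, which we quote from \cite{JLS}, as is done in \cite{B}. The classification itself is (ii)$\Rightarrow$(iii), and our purpose is to give a simpler proof of it.

The proof in \cite{B} first embeds $Y$ complementably into $X\oplus\bigoplus_jL_{p_j}$, by a separable reduction and a theorem of Heinrich and Mankiewicz \cite{HM}. It then uses Johnson's factorization theorem \cite{J}, type and cotype duality, Maurey's extension theorem and the theory of as.~$\mathcal L_p$ spaces to construct a second Lipschitz equivalence. To recover all of $X$ inside $Y$, it invokes the Krivine--Maurey theorem and a claim from the proof of Proposition 2.10 of \cite{JLS}. That section of \cite{JLS} draws in turn on the almost Fr\'echet differentiability theorem of \cite{LP}. We need none of these results.

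We now describe our proof. For a reflexive space $E$, let $P_E:E_\U\to E$ be the weak limit projection of an ultrapower of $E$, and let $E_\U^0$ be its kernel. In Section \ref{seclin}, we prove the following.

\begin{thm}\label{linearization}
Let $X$ be a separable super-reflexive Banach space, and let $Y$ be coarsely equivalent to $X$. Then $Y$ is separable and super-reflexive, and there are an ultrafilter $\U$ and a bi-Lipschitz bijection $F:Y_\U\to X_\U$ such that both $P_XF$ and $P_YF^{-1}$ are linear.
\end{thm}

\begin{cor}\label{operators}
In the setting of Theorem \ref{linearization}, there are operators $A:Y\to X$ and $B:X\to Y$ such that $I_Y-BA$ factors through $X_\U^0$ and $I_X-AB$ factors through $Y_\U^0$.
\end{cor}

The method comes from S. Bates, W. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, who linearized uniform quotient maps by approximating one scalar function at a time (see \cite{BJLPS}, Proposition 2.2 and Theorem 2.3). What we add is that the process can be run on a map and on its inverse together, so that the \emph{same} pair $A,B$ satisfies both conclusions of Corollary \ref{operators}. When $X$ is a sum of Tsirelson spaces, this makes $AB$ Fredholm. It follows at once that $Y\cong X\oplus\ker A$, with $\ker A$ isomorphic to a complemented subspace of a sum of $L_{p_j}$-spaces.

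To identify $\ker A$, we need to know that it contains no copy of $\ell_2$. Section \ref{secl2} gives a direct proof of the following special case of Theorem 1.6 of \cite{B}.

\begin{prop}\label{nol2}
Let $X$ be as in Theorem \ref{main}. Then $\ell_2$ does not coarse Lipschitz embed into $X$.
\end{prop}

The two ideas in that proof, approximate midpoints and concentration on Hamming graphs, are combined as in \cite{KR}. We only shorten the argument, by measuring both effects with a single quantity. In Section \ref{secsum}, we prove Theorem \ref{main}. The remaining step there is linear, and it uses the spectral splitting device of I. Edelstein and P. Wojtaszczyk \cite{EW}.

\section{Notation and background.}

Operators are bounded and linear, subspaces are closed, and $\cong$ denotes linear isomorphism. This section lists the results that we quote.

\subsection{Smoothness and differentiability.}\label{subsmooth}
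A space $E$ is \emph{uniformly smooth} if
$$\rho_E(t)=\sup\big\{\tfrac12(\|e+h\|+\|e-h\|)-1\mid \|e\|=1,\ \|h\|\leq t\big\}$$
is $o(t)$ as $t\to0$. A space is super-reflexive if and only if it has an equivalent uniformly smooth norm (see \cite{E}). A Lipschitz map from a separable Banach space into a reflexive space has a point of G\^ateaux differentiability (see \cite{BL}, Theorem 6.42).

\subsection{Ultrapowers.}\label{subultra}
Our ultrafilters are nonprincipal and live on countable sets. We identify $E$ with the constant sequences in its ultrapower $E_\U$. If $E$ is reflexive, $P_E((x_k)_k)=w\text{-}\lim_{k,\U}x_k$ defines a projection of $E_\U$ onto $E$. Every operator $A:E\to G$ induces an operator $A_\U:E_\U\to G_\U$, and $A_\U(E^0_\U)\subset G^0_\U$ when both spaces are reflexive. Ultrapowers of uniformly smooth spaces are uniformly smooth, and ultrapowers of $L_p(\mu)$-spaces are $L_p(\nu)$-spaces (see \cite{H}).

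An ultraproduct of ultrapowers is again an ultrapower. Indeed, given ultrafilters $\U_k$ and $\V$ on $\N$, the iterated limit $\lim_{k,\V}\lim_{i,\U_k}$ is the limit along an ultrafilter $\W$ on $\N\times\N$, and the ultraproduct $(E_{\U_k})_\V$ is canonically isometric to $E_\W$ for every $E$. Under this identification, $P_E((x_k)_k)=w\text{-}\lim_{k,\V}P_Ex_k$.

\subsection{Tsirelson spaces.}\label{subtsi}
Let $1<p<\infty$. The space $T^p$ is the completion of $c_{00}$ under the norm determined by
$$\|x\|^p=\max\Big\{\|x\|_\infty^p,\ \frac12\sup\sum_{i=1}^k\|E_ix\|^p\Big\}.$$
Here the supremum runs over all $k$ and all finite sets $k\leq E_1<\ldots<E_k$, and $E_ix$ is the restriction of $x$ to $E_i$. We use the following standard facts (see \cite{FJ} and \cite{CS}).
\begin{enumerate}[(a)]
\item $T^p$ is super-reflexive, is isomorphic to its hyperplanes, and contains no $\ell_s$, $1\leq s<\infty$. Finite direct sums inherit these three properties.
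\item The unit vector basis is $1$-unconditional, and $\|\sum x_i\|^p\leq\sum\|x_i\|^p$ for disjointly supported vectors.
\item There is $c>0$ such that $\|\sum_{i=1}^kx_i\|^p\geq c\sum_{i=1}^k\|x_i\|^p$ whenever $x_1,\ldots,x_k$ have disjoint supports contained in $[k,\infty)$.
\end{enumerate}
Any $k$ disjoint elements of the Banach lattice $(T^p)^0_\U$ can be represented by vectors with disjoint supports in $[k,\infty)$. So this lattice satisfies both an upper and a lower $p$-estimate. By Theorem 1.b.12 of \cite{LT2},
\begin{equation}\label{Lp}
(T^p)^0_\U\cong L_p(\mu)\quad\text{for some measure }\mu,
\end{equation}
as is also observed in Section 2 of \cite{JLS}. Finally, we record the result behind the implication (iii)$\Rightarrow$(i).

\begin{thm}[\cite{JLS}, Proposition 5.7]\label{ribe}
For $1<p<\infty$, the spaces $T^p$ and $T^p\oplus\ell_p$ are uniformly homeomorphic.
\end{thm}

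\subsection{Strictly singular operators and subspaces of $L_q$.}
An operator is \emph{strictly singular} if it is not an isomorphism on any infinite dimensional subspace. These operators form an ideal. Adding one to a Fredholm operator gives a Fredholm operator, and the spectrum of the complexification of a strictly singular operator is countable (see \cite{LT1}, Section 2.c). An operator is Fredholm if and only if its adjoint is.

\begin{thm}\label{classical}
Let $2<q<\infty$.
\begin{enumerate}[(i)]
\item (Kadec and Pe\l czy\'nski \cite{KP}.) Every infinite dimensional subspace of $L_q(\mu)$ has a subspace which is complemented in $L_q(\mu)$ and isomorphic to $\ell_2$ or $\ell_q$.
\item (Johnson and Odell \cite{JO}.) A separable complemented subspace of $L_q(\mu)$ which contains no copy of $\ell_2$ is finite dimensional or isomorphic to $\ell_q$.
\end{enumerate}
\end{thm}

\section{Linearizing a map and its inverse.}\label{seclin}

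A real-valued Lipschitz function on a uniformly smooth space is almost affine near the midpoint of a segment of almost maximal slope. The next lemma is a qualitative form of Theorem 2.3 of \cite{BJLPS}, and the proof follows theirs.

\begin{lemma}\label{flat}
Let $E$ be uniformly smooth and let $\varphi:E\to\R$ be Lipschitz. There are $u_k\in E$, $s_k>0$ and a bounded sequence $(e_k^*)_k$ in $E^*$ such that the functions
$$\varphi_k(h)=\frac{\varphi(u_k+s_kh)-\varphi(u_k)}{s_k}$$
satisfy $\varphi_k-e_k^*\to0$ uniformly on bounded sets.
\end{lemma}

\begin{proof}
We may assume that $\mathrm{Lip}(\varphi)=1$. Choose two points between which $\varphi$ has slope at least $1-1/(2k^2)$, and write them as $u_k\pm ks_ke_k$ with $\|e_k\|=1$. Then $\varphi_k(ke_k)-\varphi_k(-ke_k)\geq 2k-1/k$. Since $\varphi_k$ is $1$-Lipschitz and vanishes at $0$, this forces $\varphi_k(ke_k)\geq k-1/k$ and $\varphi_k(-ke_k)\leq -k+1/k$. Hence, for all $h\in E$,
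$$k-\|ke_k-h\|-\frac1k\ \leq\ \varphi_k(h)\ \leq\ \|ke_k+h\|-k+\frac1k.$$
If $\|e_k^*\|=e_k^*(e_k)=1$, then $e_k^*(h)$ lies between the same two bounds. The bounds differ by at most $2k\rho_E(\|h\|/k)+2/k$, which tends to $0$ uniformly on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linearization}]
Give $X$ a uniformly smooth norm, and let $f:Y\to X$ and $g:X\to Y$ witness the coarse equivalence. If $S$ is countable and dense in $X$, then every point of $Y$ is within a fixed distance of $g(S)$. So $\bigcup_kk^{-1}g(S)$ is dense, and $Y$ is separable. For any ultrafilter $\U$ on $\N$, the formula
$$F_0((y_k)_k)=\big(f(ky_k)/k\big)_k$$
defines a bi-Lipschitz bijection $Y_\U\to X_\U$ fixing $0$, whose inverse is obtained in the same way from $g$. A G\^ateaux derivative of $F_0|_Y$ is an isomorphic embedding of $Y$ into $X_\U$. So we may assume that $Y$ is uniformly smooth as well.

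Fix $C$ such that $F_0$ and $F_0^{-1}$ are $C$-Lipschitz. Call a bijection $F:Y_\U\to X_\U$, for any ultrafilter $\U$, \emph{admissible} if $F(0)=0$ and both $F$ and $F^{-1}$ are $C$-Lipschitz. Say that $F$ \emph{linearizes} $x^*\in X^*$ if $x^*P_XF$ is linear, and that $F$ \emph{linearizes} $y^*\in Y^*$ if $y^*P_YF^{-1}$ is linear. We use two operations, both symmetric in $X$ and $Y$.
\begin{enumerate}[(1)]
\item If $F$ is admissible, $u\in Y_\U$ and $s>0$, then the \emph{rescaling}
$$h\mapsto \big(F(u+sh)-F(u)\big)/s$$
is admissible. Its inverse is the rescaling of $F^{-1}$ at $F(u)$ with the same $s$. It therefore linearizes every functional, on $X$ or on $Y$, that $F$ linearizes.
\item If $F_k:Y_{\U_k}\to X_{\U_k}$ are admissible, then their ultraproduct $(h_k)_k\mapsto(F_k(h_k))_k$ along an ultrafilter $\V$ on $\N$ is admissible, by Subsection \ref{subultra}. It linearizes every functional that all but finitely many $F_k$ linearize.
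\end{enumerate}

Let $F:Y_\U\to X_\U$ be admissible and let $x^*\in X^*$. Apply Lemma \ref{flat} to the function $x^*P_XF$ on $Y_\U$. Let $F_k$ be the rescaling of $F$ given by $u_k$ and $s_k$, and let $\widetilde F$ be an ultraproduct of the $F_k$. Then
$$x^*P_X\widetilde F((h_k)_k)=\lim_{k,\V}e_k^*(h_k).$$
So $\widetilde F$ linearizes $x^*$, in addition to every functional that $F$ linearizes. By symmetry, we can add any $y^*\in Y^*$ in the same way.

Choose sequences $(x_i^*)_i$ and $(y_i^*)_i$ separating the points of $X$ and of $Y$. By induction, for each $k$ there is an admissible map which linearizes $x_i^*$ and $y_i^*$ for all $i\leq k$. An ultraproduct $F$ of these maps linearizes every $x_i^*$ and every $y_i^*$. Hence $P_XF$ and $P_YF^{-1}$ are linear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{operators}]
Let $A=P_XF|_Y$ and $B=P_YF^{-1}|_X$, and write $\widehat B$ for the operator $P_YF^{-1}:X_\U\to Y$. Let $D:Y\to X_\U$ be a G\^ateaux derivative of $F|_Y$. Differentiating the identities $\widehat BF|_Y=I_Y$ and $P_XF|_Y=A$ gives $\widehat BD=I_Y$ and $P_XD=A$. Therefore
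$$I_Y-BA=\widehat B(I-P_X)D,$$
which factors through $X^0_\U$. Exchanging $F$ and $F^{-1}$ exchanges $A$ and $B$, and gives the other assertion.
\end{proof}

\section{Coarse Lipschitz embeddings of $\ell_2$.}\label{secl2}

Let $X$ be as in Theorem \ref{main}. Write $X=X_1\oplus X_2$, where $X_1$ collects the summands with $p_j<2$ and $X_2$ those with $p_j>2$. Either part may be zero. Fix $1<r<2<q$ such that no $p_j$ lies in $[r,q]$.

\begin{lemma}\label{norms}
There are equivalent norms on $X_1$ and $X_2$ such that, for every vector $x$ and every bounded family $(z_i)_i$ tending weakly to $0$ along an ultrafilter,
\begin{align}
\lim_i\|x+z_i\|^r&\geq\|x\|^r+\lim_i\|z_i\|^r\quad\text{in }X_1,\label{lower}\\
\lim_i\|x+z_i\|^q&\leq\|x\|^q+\lim_i\|z_i\|^q\quad\text{in }X_2.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
For $p<r$ and $x\in T^p$, let $|x|=\sup(\sum_i\|E_ix\|^r)^{1/r}$, where the supremum is over all finite sequences of finite sets $E_1<E_2<\ldots$. Suppose that $m$ of the numbers $\|E_ix\|$ are at least $t>0$. The last $\lceil m/2\rceil$ of the corresponding sets are allowed in the definition of the norm of $T^p$, so $\|x\|^p\geq mt^p/4$. Thus the $m$-th largest of these numbers is at most $(4/m)^{1/p}\|x\|$. As $r>p$, the norm $|\cdot|$ is equivalent to $\|\cdot\|$. Give $X_1$ the $\ell_r$-sum of these new norms, and $X_2$ the $\ell_q$-sum of the original norms.

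Let $R_N$ be the projection onto the first $N$ coordinates of each summand. By construction, $\|x\|^r\geq\|R_Nx\|^r+\|x-R_Nx\|^r$ in $X_1$. By Subsection \ref{subtsi}(b), $\|x\|^q\leq\|R_Nx\|^q+\|x-R_Nx\|^q$ in $X_2$. Apply these inequalities to $x+z_i$, use $\lim_i\|R_Nz_i\|=0$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nol2}]
Give $X$ the sum of the two norms from Lemma \ref{norms}. Suppose that $f=(f_1,f_2):\ell_2\to X$ is a coarse Lipschitz embedding with constant $C$. Fix $k\in\N$ and $t\in(0,1)$. For $\bar m=(m_1,\ldots,m_k)\in\N^k$, let
$$h(\bar m)=k^{-1/2}(e_{m_1}+\ldots+e_{m_k}),$$
where $(e_m)_m$ is the unit vector basis of $\ell_2$. Write $\lim_{\bar m}$ for $\lim_{m_1}\cdots\lim_{m_k}$, each limit being taken along one fixed ultrafilter on $\N$. This is the limit along an ultrafilter on $\N^k$. Along it, $h$ tends weakly to $0$ and $\|h\|$ tends to $1$.

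For $u\in\ell_2$, $\tau>0$ and $i\in\{1,2\}$, set
$$w_i=w\text{-}\lim_{\bar m}f_i(u+\tau h(\bar m))\quad\text{and}\quad a_i(u,\tau)=\lim_{\bar m}\|f_i(u+\tau h(\bar m))-w_i\|.$$
Since $\lim_{\bar m}\lim_{\bar m'}\|h(\bar m)-h(\bar m')\|=\sqrt2$, the triangle inequality gives
\begin{equation}\label{spread}
\sqrt2\,\tau/C-C\leq 2a_1(u,\tau)+2a_2(u,\tau).
\end{equation}

We first bound $a_2$, for all $u$ and $\tau$. Let $\psi_k(\bar m)=f_2(u+\tau h(\bar m))$, and define successively
$$\psi_{i-1}(m_1,\ldots,m_{i-1})=w\text{-}\lim_{m_i}\psi_i(m_1,\ldots,m_i),$$
so that $\psi_0=w_2$. Changing one variable changes $\psi_k$ by at most $b=2C\tau k^{-1/2}+C$ in norm. By weak lower semicontinuity of the norm, the same holds for each $\psi_i$, and so $\|\psi_i-\psi_{i-1}\|\leq b$. The difference $\psi_i-\psi_{i-1}$ is weakly null in $m_i$. Hence \eqref{upper} gives $\lim_{m_i}\|\psi_i-w_2\|^q\leq\|\psi_{i-1}-w_2\|^q+b^q$. Iterating,
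\begin{equation}\label{a2}
a_2(u,\tau)\leq k^{1/q}b=2C\tau k^{1/q-1/2}+Ck^{1/q}.
\end{equation}

Next we bound $a_1$, for well chosen $u$ and $\tau$. Let
$$\lambda=\limsup_{\|x-y\|\to\infty}\frac{\|f_1(x)-f_1(y)\|}{\|x-y\|}\leq C.$$
Choose a sequence of pairs $(u,v)$ in $\ell_2$ with $\|v\|\to\infty$ and
$$\|f_1(u+v)-f_1(u-v)\|=(2\lambda+o(1))\|v\|,$$
and put $\tau=t\|v\|$. Below, $o(1)$ refers to this sequence, with $k$ and $t$ fixed. Replacing $v$ by $-v$ if necessary, we have $\|f_1(u+v)-w_1\|\geq(\lambda-o(1))\|v\|$. Also, $\lim_{\bar m}\|v-\tau h(\bar m)\|=(1+t^2)^{1/2}\|v\|$. So \eqref{lower} and the definition of $\lambda$ give
\begin{align*}
\|f_1(u+v)-w_1\|^r+a_1(u,\tau)^r&\leq\lim_{\bar m}\|f_1(u+v)-f_1(u+\tau h(\bar m))\|^r\\
&\leq\big(\lambda^r(1+t^2)^{r/2}+o(1)\big)\|v\|^r.
\end{align*}
As $(1+t^2)^{r/2}-1\leq t^2$, it follows that
\begin{equation}\label{a1}
a_1(u,\tau)\leq\big(Ct^{2/r-1}+o(1)\big)\tau.
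\end{equation}

Insert \eqref{a2} and \eqref{a1} into \eqref{spread}, divide by $2\tau$, and pass to the limit along the sequence. We obtain
$$\frac1{\sqrt2\,C}\leq Ct^{2/r-1}+2Ck^{1/q-1/2}.$$
Since $r<2<q$, this fails for small $t$ and large $k$.
\end{proof}

\section{Coarse equivalences with sums of Tsirelson spaces.}\label{secsum}

We start with two linear facts.

\begin{lemma}\label{pullback}
Let $2<q<\infty$, and let $K:E\to E$ factor through $L_q(\mu)$. If $K$ is an isomorphism on an infinite dimensional subspace $M$, then $M$ has a subspace which is complemented in $E$ and isomorphic to $\ell_2$ or $\ell_q$.
\end{lemma}

\begin{proof}
Write $K=SR$ with $R:E\to L_q(\mu)$. Then $R$ is an isomorphism on $M$. By Theorem \ref{classical}(i), there is a projection $\Pi$ of $L_q(\mu)$ onto a copy of $\ell_2$ or $\ell_q$ inside $R(M)$. The range of the projection $(R|_M)^{-1}\Pi R$ is the required subspace.
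\end{proof}

\begin{prop}\label{split}
Let $p_1,\ldots,p_n\in(1,\infty)\setminus\{2\}$ be distinct, and let $Z$ be a separable Banach space whose identity factors through $\bigoplus_{j=1}^nL_{p_j}(\mu_j)$. If $Z$ has no complemented copy of $\ell_2$, then $Z\cong Z_1\oplus\ldots\oplus Z_n$, where each $Z_j$ is finite dimensional or isomorphic to $\ell_{p_j}$.
\end{prop}

\begin{proof}
We use induction on $n$. The space $Z$ is reflexive, and both the hypotheses and the conclusion pass between $Z$ and $Z^*$ when the exponents are replaced by their conjugates. So we may assume that $q=p_n$ is the largest exponent and that $q>2$. If $n=1$, then Lemma \ref{pullback} with $K=I_Z$ shows that $Z$ has no copy of $\ell_2$ at all, and Theorem \ref{classical}(ii) applies.

Let $n>1$. Write $I_Z=K_1+\ldots+K_n$, with $K_j$ factoring through $L_{p_j}(\mu_j)$, and put $K=K_n$. We claim that $KK_j$ is strictly singular for $j<n$. Suppose that it is an isomorphism on an infinite dimensional subspace $M$. Then $K_j(M)\cong M$ embeds into $L_{p_j}(\mu_j)$, and $K$ is an isomorphism on $K_j(M)$. By Lemma \ref{pullback} and our hypothesis, $K_j(M)$ contains $\ell_q$. This is impossible, because $L_{p_j}(\mu_j)$ has cotype $\max\{2,p_j\}<q$.

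Thus $K-K^2=\sum_{j<n}KK_j$ is strictly singular. By the spectral mapping theorem, the complexification of $K$ has countable spectrum. Choose $c\in(0,1)$ such that this spectrum misses the line $\operatorname{Re}z=c$. The Riesz projections for the two sides of the line commute with complex conjugation. So they give a decomposition $Z=Z'\oplus Z''$ into $K$-invariant subspaces, with $I-K$ invertible on $Z'$ and $K$ invertible on $Z''$. Since $I-K=K_1+\ldots+K_{n-1}$, the identity of $Z'$ factors through $\bigoplus_{j<n}L_{p_j}(\mu_j)$. Likewise, the identity of $Z''$ factors through $L_q(\mu_n)$. The induction hypothesis and the case $n=1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We noted (i)$\Rightarrow$(ii) in the introduction, and (iii)$\Rightarrow$(i) follows by applying Theorem \ref{ribe} to the summands with $j\in J$. Assume (ii), and let $\U$, $A$ and $B$ be given by Corollary \ref{operators}.

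Let $\fL$ be the class of operators which factor through a space of the form $\bigoplus_{j=1}^nL_{p_j}(\mu_j)$. This class is stable under sums, under composition with arbitrary operators, and under taking ultrapowers.\medskip

\textbf{Claim 1:} Both $I_Y-BA$ and $I_X-AB$ belong to $\fL$.\medskip

By \eqref{Lp}, $X_\U^0\cong\bigoplus_jL_{p_j}(\mu_j)$, so $K=I_Y-BA$ belongs to $\fL$. On $Y_\U$ we have $I=B_\U A_\U+K_\U$, where $K_\U\in\fL$ and $A_\U(Y^0_\U)\subset X^0_\U$. Hence the inclusion $Y_\U^0\to Y_\U$ belongs to $\fL$. As $Y^0_\U$ is complemented, so does the identity of $Y^0_\U$. Since $I_X-AB$ factors through $Y^0_\U$, the claim follows.\medskip

\textbf{Claim 2:} $AB$ is Fredholm.\medskip

Write $I_X-AB=K_1+\ldots+K_n$, with $K_j$ factoring through an $L_{p_j}$-space. The space $X$ is reflexive and contains no $\ell_s$, so neither $X$ nor $X^*$ contains a complemented $\ell_s$. By Lemma \ref{pullback}, $K_j$ is strictly singular if $p_j>2$, and $K_j^*$ is strictly singular if $p_j<2$. Hence $G=I_X-\sum_{p_j>2}K_j$ is Fredholm, and so is $(AB)^*=G^*-\sum_{p_j<2}K_j^*$. This proves the claim.\medskip

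Since $A(Y)\supset AB(X)$, the space $A(Y)$ is closed and of finite codimension in $X$. So $A(Y)\cong X$. The operator $AB:X\to AB(X)$ has finite dimensional kernel, and hence a bounded right inverse $S$. Extending $BS$ over a finite dimensional complement of $AB(X)$ in $A(Y)$, we get a bounded right inverse of $A:Y\to A(Y)$. Therefore $Z=\ker A$ is complemented in $Y$, and
$$Y\cong X\oplus Z.$$
On $Z$, the operator $I_Y-BA$ acts as the identity, so $I_Z\in\fL$ by Claim 1. As $Y$ coarse Lipschitz embeds into $X$, Proposition \ref{nol2} shows that $Z$ contains no copy of $\ell_2$. By Proposition \ref{split}, $Z$ is the sum of a finite dimensional space and of $\bigoplus_{j\in J}\ell_{p_j}$, for some $J\subset\{1,\ldots,n\}$. The finite dimensional part is absorbed by $X$, which is isomorphic to its hyperplanes. This gives (iii).
\end{proof}

\begin{remark}
In the proof of Theorem 1.7 of \cite{B}, operators $Y\to L_q$ with $q>2$ are factored through $\ell_q$ on the grounds that $Y$ contains no $\ell_2$. For exponents on both sides of $2$, this step needs an additional argument. For example, if $p<2<q$, the operator $\ell_p\to L_q$ sending the unit vectors to the Rademacher functions does not factor through $\ell_q$. Indeed, it is not compact as a map into $L_2$, whereas every operator $\ell_q\to L_2$ is compact. Proposition \ref{split} avoids the issue by separating the exponents first.
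\end{remark}

\begin{remark}
Claims 1 and 2 remain true if some $p_j$ equals $2$, since an operator on $X$ which factors through a Hilbert space is strictly singular. So, for arbitrary exponents in $(1,\infty)$, a space coarsely equivalent to $X$ is isomorphic to $X\oplus Z$, where $Z$ is a complemented subspace of some $\bigoplus_jL_{p_j}(\mu_j)$. We do not determine which $Z$ occur when $n>1$ and one exponent equals $2$.
\end{remark}

\end{document}
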